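\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BigO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diET}{\mathrm{diET}}
\newcommand{\CET}{\mathrm{CET}}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\parbox{0.97\textwidth}{%
\textbf{Problem.} \textsc{#1}\\ \textbf{Given:} #2\\ \textbf{Find:} #3}}\par\medskip}

\title{How Much Slack Makes String Reconstruction Easy?}
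\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The strings with a prescribed multiset of length-$k$ substrings are spelled by the Eulerian trails of a de Bruijn graph. If every edge comes with an interval of allowed positions, then finding an Eulerian trail that respects the intervals is NP-hard [Hannenhalli et al., CABIOS 1996]. The published algorithms, including the recent one of Bals et al.~[arXiv 2025], are efficient only when the maximum interval length $w$ is very small. Since the intervals come from estimates, we ask:
\begin{center}
\emph{Does the problem stay hard if an edge may miss its interval by $\BigO(w)$ positions?}
\end{center}
We show that the exponential dependence on $w$ disappears. Given any directed multigraph with $m$ edges and a start node, our algorithm runs in deterministic $m\cdot w^{o(1)}$ time. It either reports correctly that the intervals cannot be respected, or returns an Eulerian trail that misses no interval by $5w$ or more. Slack proportional to $w$ is necessary: achieving $(2-\eps)w$ is NP-hard, even on binary de Bruijn graphs. Consequently, the Eulerian trail that minimizes the largest deviation from given position estimates can be approximated within a factor of $11$, but not within $5-\eps$ unless $\mathsf P=\mathsf{NP}$.

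The algorithm splits the graph into pieces with $\BigO(w)$ edges, inside which the intervals can be ignored. One such splitting captures all feasible trails locally. This lets us estimate the logarithm of the number of reconstructions within a factor of $1-\eps$, with slack $\BigO(w/\eps)$, in polynomial time for every $w$. That number measures anonymity in the data privacy framework of Bernardini et al.~[ALENEX 2020].
\end{abstract}

\section{Introduction}\label{sec:intro}

Many genome assemblers cut their reads into substrings of a fixed length $k\ge2$, called \emph{$k$-mers}, and look for a string that explains them~\cite{PTW}. The search takes place in the order-$k$ \emph{de Bruijn graph} (dBG) of the given strings. Its nodes are the $(k-1)$-mers, and each occurrence of a $k$-mer contributes one edge, directed from its prefix of length $k-1$ to its suffix of length $k-1$. The Eulerian trails of this multigraph spell exactly the strings that have the given multiset of $k$-mers. There are often many such strings. This is an obstacle in assembly and an asset in data privacy: Bernardini et al.~\cite{BCFLP} protect a private string by choosing $k$ so that at least $z$ strings share its $k$-mers.

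In both settings, one may know roughly where each $k$-mer belongs. Hannenhalli et al.~\cite{HFLSP} model this knowledge by a function $c$ that gives each of the $m$ edges an interval of positions, and they ask for an Eulerian trail that respects $c$. Following Bals et al.~\cite{BKPSV}, we call this problem $\diET$ and write $w$ for the length of the longest interval. The problem is NP-complete on graphs with in- and out-degrees at most two~\cite{HFLSP}, on dBGs over four letters~\cite{BPSS}, and on dBGs over two letters~\cite{BKPSV}. It can be solved in $\BigO(m\cdot w^{1.5}4^w)$ time~\cite{BPSS,BM}. For dBGs over a constant alphabet, Bals et al.~obtain $\BigO(mw\cdot 2^{w(\log w+1)/(k-1)})$ time.

These bounds are polynomial only if the positions are known very precisely. They are of no use when $w$ is, say, one percent of $m$, although errors that grow linearly with the length of the string were already regarded as the more realistic case in~\cite{HFLSP}. On the other hand, an interval that stems from a noisy measurement has no sharp endpoints. This suggests the following question.
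\begin{center}
\emph{How far must an efficient algorithm be allowed to stray from the intervals?}
\end{center}
The \emph{violation} of a trail is the largest distance between the position of an edge and its interval. To our knowledge, no polynomial-time algorithm with a nontrivial bound on the violation was known for general $w$. We answer the question up to a factor of $5/2$. Our main result needs no assumption on $w$, on $k$, on the alphabet, or on the edge multiplicities.

\begin{restatable}{theorem}{thmAlg}\label{thm:alg}
There is a deterministic $m\cdot w^{o(1)}$-time algorithm that, given a directed multigraph, a start node, and an interval function $c$ of width $w$, either reports correctly that no $c$-respecting Eulerian trail exists, or returns an Eulerian trail with violation less than $5w$. In the returned trail, the position of each edge differs by less than $5w$ from its position in every $c$-respecting Eulerian trail.
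\end{restatable}

In particular, the algorithm recovers the original string exactly whenever widening the intervals by $5w$ on each side leaves it the only solution. The slack cannot be made much smaller.

\begin{restatable}{theorem}{thmHard}\label{thm:hard}
For every fixed $\eps\in(0,1)$, it is NP-hard to distinguish instances that have a $c$-respecting Eulerian trail from instances in which every Eulerian trail has violation greater than $(2-\eps)w$. This holds even on binary de Bruijn graphs of order $\BigO(\log m)$ without parallel edges.
\end{restatable}

The two theorems also apply when each edge has an estimated position instead of an interval. In the \emph{Closest Eulerian Trail} problem ($\CET$), we minimize the largest deviation from these estimates.

\begin{corollary}\label{cor:approx}
The $\CET$ problem has a polynomial-time $11$-approximation algorithm. Unless $\mathsf P=\mathsf{NP}$, it has no polynomial-time $(5-\eps)$-approximation algorithm for any $\eps>0$, even on binary de Bruijn graphs.
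\end{corollary}

For data privacy, the quantity of interest is the number of reconstructions. Let $N(\Delta)$ be the number of node sequences of Eulerian trails with violation at most $\Delta$. In a dBG, this is the number of strings that these trails spell. The counting algorithms of Bals et al.~\cite{BKPSV} have the exponential running times quoted above. With slack, we can estimate the logarithm of the count in polynomial time.

\begin{restatable}{theorem}{thmCount}\label{thm:count}
Given an instance of width $w$ and $\eps\in(0,1)$, one can compute, in deterministic $m\cdot(w/\eps+\log m)^{\BigO(1)}$ time, an integer $\widehat N$ such that
\[
N(0)^{1-\eps}\le \widehat N\le N(14w/\eps).
\]
\end{restatable}

We do not determine the exact threshold between $2w$ and $5w$. Like the earlier bounds, ours depend on the longest interval, so they say nothing when some edge is entirely unconstrained.

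\subparagraph{Overview of Hardness Techniques.}
We encode a formula in a gadget through which two trails must pass. If the formula is satisfiable, one of them can avoid all marked edges. Otherwise, neither can. We then replace each marked edge of the gadget by two further copies of the gadget, one whose marked edges are due at the very beginning and one whose marked edges belong at the very end. If the formula is unsatisfiable, some edge ends up on the wrong side of two paths, each of length almost $w$.

\subparagraph{Overview of Algorithmic Techniques.}
At any time step, the intervals leave only $\BigO(w)$ edges that may or may not have been used already. The exact algorithms of~\cite{BPSS,BM} enumerate subsets of these edges. We instead choose a single subset every $3w$ steps, by one flow computation that only enforces the right degrees. The edges between two consecutive choices form a trail together with some closed trails. The difficulty is to insert the closed trails without moving their edges far, since a closed trail may be connected to the rest only through a long chain of others. We show that each main trail contains $w$ consecutive edges of \emph{every} feasible solution. These edges separate the remaining ones into groups that can be inserted independently. For counting, we show that any stretch of a feasible solution can be spliced into the resulting pieces.

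\subparagraph{Other Related Work.}
Eulerian trails under time constraints are also studied in temporal graphs, with a focus on hardness and exact parametrized algorithms~\cite{BM,MS}. Relaxing deadlines is an established approach in vehicle routing~\cite{BBCM}, where edges may be reused. Without intervals, the Eulerian trails of a directed multigraph can be counted~\cite{BEST}, sampled~\cite{KMUW}, and enumerated~\cite{BPT} efficiently. Our counting argument borrows two ideas. The first is to bound an entropy from both sides by counts in blocks, as is done for strongly irreducible shifts~\cite{HM}. The second is Baker's shifting technique~\cite{Baker}.

\subparagraph{Paper Organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:hard} contains the lower bounds, Section~\ref{sec:alg} the algorithm, and Section~\ref{sec:count} the counting result. Appendix~\ref{app:undir} shows that the algorithm also works on undirected graphs, in linear time.

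\section{Preliminaries}\label{sec:prelim}

All intervals are sets of integers, and $[m]=[1,m]$. Let $G=(V,E)$ be a directed multigraph with $m\ge1$ edges and no isolated nodes. Loops are allowed. For an Eulerian trail $W=e_1\dots e_m$, we set $\pos_W(e_t)=t$. For arbitrary integers $a$ and $b$, we write
\[
W(a,b]=\{e\in E \mid a<\pos_W(e)\le b\}.
\]
This is the edge set of a possibly empty subtrail of $W$.

\begin{definition}
An \emph{interval function} $c$ assigns a nonempty interval $c(e)=[r_e,d_e]\subseteq[m]$ to each edge $e$. Its \emph{width} is $\max_e|c(e)|$. The \emph{violation} of an Eulerian trail $W$ is
\[
\max_{e\in E}\ \max\{0,\ r_e-\pos_W(e),\ \pos_W(e)-d_e\}.
\]
The trail is \emph{$c$-respecting} if its violation is $0$.
\end{definition}

We consider the following two problems.

\problem{$\diET$ with Slack $\alpha$}{A directed multigraph $G$, a node $s$, and an interval function $c$ of width $w$.}{An Eulerian trail from $s$ with violation at most $\alpha w$, or a correct report that no Eulerian trail from $s$ is $c$-respecting.}

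\problem{Closest Eulerian Trail ($\CET$)}{A directed multigraph $G$ that has an Eulerian trail, and estimates $p\colon E\to\Z$.}{An Eulerian trail $W$ that minimizes the \emph{error} $\max_e|\pos_W(e)-p(e)|$.}

When an instance specifies $s$, all Eulerian trails are understood to start at $s$. The degrees determine $s$ unless the Eulerian trails are closed, which in a dBG means that the string begins and ends with the same $(k-1)$-mer. If $s$ is unknown in that case, we can try the tails of the edges with $r_e=1$. A feasible instance has at most $w$ such edges, since all of them occupy positions in $[w]$.

The \emph{boundary} $\partial X\in\Z^V$ of a set $X\subseteq E$ records, for each node, its in-degree minus its out-degree in $X$. We identify a node with its unit vector, so a trail from $u$ to $v$ has boundary $v-u$. We call $X$ \emph{balanced} if $\partial X=0$. The \emph{components} of $X$ are the weakly connected components of $(V,X)$. We call $X$ a \emph{$u$--$v$ piece} if its edges can be ordered into a trail from $u$ to $v$. The empty set is a $u$--$u$ piece. Since the entries of $\partial X$ sum to zero on every component, Euler's theorem gives the following.

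\begin{fact}\label{fact:euler}
If $\partial X=v-u$, then $u$ and $v$ lie in the same component of $X$. The edges of this component form a $u$--$v$ piece, and all other components are balanced.
\end{fact}

A piece can be ordered into a trail in linear time~\cite{Hierholzer}.

\section{NP-hardness with Slack Below Two}\label{sec:hard}

\thmHard*

We first prove the theorem for graphs with in- and out-degrees at most two. We then turn these graphs into dBGs.

\subsection{Directed Graphs}

We reduce from 3-SAT. Let $\varphi$ be a formula with variables $x_1,\dots,x_n$.

\subparagraph{Construction of the Gadget.}
The graph $H$ has two \emph{entries} $a,b$ and two \emph{exits} $a',b'$. It also has nodes $u_i,u_i',y_i$ for each variable $x_i$, and a node $(\lambda,C)$ for each clause $C$ and each literal $\lambda\in C$. Its \emph{unmarked} edges are:
\begin{itemize}
\item the edges $b\to u_1$, $u_i'\to u_{i+1}$ for $i<n$, and $u_n'\to b'$;
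\item for each literal $\lambda\in\{x_i,\neg x_i\}$, a path $\Pi_\lambda$ from $u_i$ to $u_i'$ whose inner nodes are the nodes $(\lambda,C)$, in any order.
\end{itemize}
Its \emph{marked} edges are:
\begin{itemize}
\item the path $a\to y_1\to\dots\to y_n\to a'$;
\item the paths $u_i'\to y_i\to u_i$;
\item for each clause $C$, a cycle through the nodes $(\lambda,C)$ with $\lambda\in C$.
\end{itemize}
Each entry and each exit has a single incident edge. All other nodes have in- and out-degree two.

A \emph{routing} of $H$ is a partition of its edges into two trails that start at the two entries and end at the two exits, in either pairing. A routing is \emph{clean} if one of its trails has no marked edge. The edges at $a$ and $a'$ are marked. Hence, in a clean routing, the unmarked trail leads from $b$ to $b'$ and the other trail leads from $a$ to $a'$.

\begin{lemma}\label{lem:gadget}
The graph $H$ has a clean routing if and only if $\varphi$ is satisfiable.
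\end{lemma}
\begin{proof}
An unmarked trail from $b$ to $b'$ uses exactly one of $\Pi_{x_i}$ and $\Pi_{\neg x_i}$ for each $i$, and every such choice is possible. Declare the literals of the chosen paths false. This is a bijection between these trails and the truth assignments.

The remaining edges have boundary $a'-a$, so they form an $a$--$a'$ piece exactly when they are connected. They consist of the path from $a$ to $a'$, one cycle for each variable, and the clause cycles. The cycle for $x_i$ consists of $u_i'\to y_i\to u_i$ and the path of the true literal, and it meets the path from $a$ to $a'$ in $y_i$. The clause cycles are pairwise node-disjoint. A clause cycle meets the other remaining edges if and only if its clause has a true literal. So the remaining edges are connected exactly when the assignment satisfies $\varphi$.
\end{proof}

\subparagraph{Construction of the Graph.}
Let $f_1,\dots,f_g$ be the marked edges of $H$. Take a \emph{central} copy of $H$ and $2g$ further copies $A_1,\dots,A_g$ and $B_1,\dots,B_g$. In the central copy, replace each $f_i$ by a detour through $A_i$ and $B_i$. That is, delete $f_i$, identify its tail with $b$ of $A_i$, identify $b'$ of $A_i$ with $b$ of $B_i$, and identify $b'$ of $B_i$ with the head of $f_i$.

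Connect the other entries and exits as follows, for an integer $L\ge 1$ chosen later.
\begin{itemize}
\item The start node $s$ is $a$ of $A_1$. Identify $a'$ of $A_i$ with $a$ of $A_{i+1}$ for $i<g$, and identify $a'$ of $A_g$ with $b$ of the central copy.
\item Add a path $\Lambda_1$ of $L$ edges from $b'$ of the central copy to $a$ of the central copy. Add a path $\Lambda_2$ of $L$ edges from $a'$ of the central copy to $a$ of $B_1$. The inner nodes of both paths are new.
\item Identify $a'$ of $B_i$ with $a$ of $B_{i+1}$ for $i<g$.
\end{itemize}
The resulting graph $G$ is connected and has in- and out-degrees at most two. Its only unbalanced nodes are $s$ and $a'$ of $B_g$, so every Eulerian trail leads from the former to the latter. Such a trail traverses each of $\Lambda_1$ and $\Lambda_2$ without interruption. It also induces a routing of each $A_i$ and each $B_i$, whose two trails we call \emph{passes}.

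\subparagraph{Construction of the Interval Function.}
Let $\mu$ be the number of edges outside $\Lambda_1$ and $\Lambda_2$, so that $m=2L+\mu$. Call the marked edges of the $A_i$ \emph{early} and the marked edges of the $B_i$ \emph{late}. Set
\[
c(e)=\begin{cases}
[1,\mu] & \text{if $e$ is early,}\\
[2L+1,m] & \text{if $e$ is late,}\\
[L+1,m] & \text{if $e$ is on $\Lambda_2$ or is an unmarked edge of some $B_i$,}\\
[1,L+\mu] & \text{otherwise.}
\end{cases}
\]
The width is $w=L+\mu$.

\begin{lemma}\label{lem:yes}
If $H$ has a clean routing, then $G$ has a $c$-respecting Eulerian trail.
\end{lemma}
\begin{proof}
Use the clean routing in every copy. This gives an Eulerian trail $W_0\Lambda_1W_1\Lambda_2W_2$ with the following parts. The part $W_0$ passes through $A_1,\dots,A_g$ from $a$ to $a'$, and then through the central copy from $b$ to $b'$. The part $W_1$ passes through the central copy from $a$ to $a'$ and takes all the detours. The part $W_2$ passes through $B_1,\dots,B_g$ from $a$ to $a'$.

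All early edges lie in $W_0$, whose positions are at most $\mu$. All late edges lie in $W_2$, whose positions exceed $2L$. The edges of the third kind lie in $W_1\Lambda_2W_2$, whose positions exceed $L$. All other edges lie in $W_0\Lambda_1W_1$, whose positions are at most $L+\mu$.
\end{proof}

\begin{lemma}\label{lem:no}
If $H$ has no clean routing, then every Eulerian trail of $G$ has an early edge at a position greater than $2L$ or a late edge at a position at most $\mu$.
\end{lemma}
\begin{proof}
Suppose that an Eulerian trail $W$ has neither. Let $W_0$ be the part of $W$ that precedes both $\Lambda_1$ and $\Lambda_2$, and let $W_2$ be the part that follows both. Then $W_0$ has no late edge and $W_2$ has no early edge. A pass uses no edge of $\Lambda_1$ or $\Lambda_2$, so a pass that shares an edge with $W_0$ or $W_2$ is contained in it. Every pass has a marked edge, as no routing is clean. Therefore $W_0$ contains no edge of any $B_i$, and $W_2$ contains no edge of any $A_i$.

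The trail $W_0$ begins with the pass through $A_1$ that starts at $a$. If this pass ended at $b'$, then the next edge would belong to $B_1$ and to $W_0$. So it ends at $a'$. Repeating the argument, $W_0$ passes through each of $A_1,\dots,A_g$ from $a$ to $a'$, and then enters the central copy at $b$.

Similarly, $W_2$ finishes with the pass through $B_g$ that ends at $a'$. If this pass started at $b$, then the preceding edge would belong to $A_g$ and to $W_2$. So it starts at $a$. Repeating the argument backwards, $W_2$ passes through each $B_i$ from $a$ to $a'$.

It follows that the other pass through each $A_i$ and each $B_i$ leads from $b$ to $b'$. For each $i$, these two passes form a subtrail of $W$ from the tail of $f_i$ to its head. Replacing this subtrail by $f_i$, for all $i$, we obtain a routing of the central copy. The trail of this routing that starts at $b$ comes from a subtrail of $W_0$. It contains no $f_i$, because $W_0$ avoids $B_i$. So the routing is clean, a contradiction.
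\end{proof}

\subsection{De Bruijn Graphs}

We encode nodes by strings with synchronizing markers, a device also used in~\cite{BKPSV}.

\begin{lemma}\label{lem:embed}
Let $G=(V,E)$ have in- and out-degrees at most two. In polynomial time, one can find $k=\BigO(\log(2|V|))$ and a collection of binary strings whose order-$k$ dBG is $G$ with every edge subdivided into a path of $k+1$ edges.
\end{lemma}
\begin{proof}
Let $\rho=\lceil\log_2(2|V|)\rceil$. A \emph{tag} is a string $000\,1\xi_1\,1\xi_2\cdots1\xi_\rho$, where the $\xi_i$ are bits. Give each node $v$ two tags $\alpha_v$ and $\beta_v$, with all $2|V|$ tags distinct. Set $\id_v=1\alpha_v1\,1\beta_v1$. This string has length $2\kappa$, where $\kappa=2\rho+5$. Let $k=2\kappa+1$.

Label the out-edges of each node with distinct bits, and do the same for its in-edges. For an edge $e$ from $u$ to $v$ with out-label $i$ and in-label $j$, add the string
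\[
S_e=\id_u\;i\,j\;\id_v
\]
to the collection. It spells a walk of $k+1$ edges from $\id_u$ to $\id_v$.

In the collection, $000$ occurs only at the start of a tag. So an occurrence of $\beta_u1i$ starts at the tag $\beta_u$ of some string. This cannot be the last tag of that string, which is followed by only one letter. Hence the string belongs to the edge that leaves $u$ with label $i$, which is $e$. Thus $\beta_u1i$ occurs exactly once in the collection. So does $j1\alpha_v$, because the first tag of a string is preceded by only one letter.

In $S_e$, the string $\beta_u1i$ occupies positions $\kappa+2,\dots,2\kappa+1$, and $j1\alpha_v$ occupies positions $2\kappa+2,\dots,3\kappa+1$. The inner nodes of the walk are the substrings at positions $o+1,\dots,o+2\kappa$, for $1\le o\le2\kappa+1$. Such a substring contains $\beta_u1i$ if $o\le\kappa+1$, and it contains $j1\alpha_v$ if $o\ge\kappa+1$. So every inner node occurs exactly once in the collection, which proves the lemma.
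\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Choose $L\in\{\lceil3\mu/\eps\rceil,\lceil3\mu/\eps\rceil+1\}$ so that $w=L+\mu$ is even. If $\varphi$ is satisfiable, then $G$ has a $c$-respecting Eulerian trail by Lemmas~\ref{lem:gadget} and~\ref{lem:yes}. Otherwise, by Lemmas~\ref{lem:gadget} and~\ref{lem:no}, every Eulerian trail has violation greater than
\[
2L-\mu=2w-3\mu\ge(2-\eps)w.
\]
Apply Lemma~\ref{lem:embed} and put $\ell=k+1$. Give the $i$-th edge on the path replacing $e$ the interval $[(r_e-1)\ell+i,\,(d_e-1)\ell+i]$. Since the start node is forced, the Eulerian trails of the two graphs correspond to each other. If $e$ has position $t$, then the $i$-th edge on its path has position $(t-1)\ell+i$. So violations are multiplied by exactly $\ell$, while the new width is $(w-1)\ell+1\le w\ell$.
\end{proof}

\subparagraph{Consequences.}
The same construction gives the lower bound for $\CET$.

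\begin{proof}[Proof of the lower bound in Corollary~\ref{cor:approx}]
For the four kinds of edges in the definition of $c$, let $p(e)$ be
\[
\mu-w/2,\qquad 2L+1+w/2,\qquad L+w/2,\qquad w/2,
\]
respectively. Every point of $c(e)$ is within $w/2$ of $p(e)$. So the optimal error is at most $w/2$ if $\varphi$ is satisfiable. Otherwise, Lemma~\ref{lem:no} shows that it exceeds $w/2+2L-\mu\ge(5-2\eps)w/2$. In the dBG, the estimates $(p(e)-1)\ell+i$ multiply all errors by $\ell$. As $\eps$ is arbitrary, the claim follows.
\end{proof}

\section{Almost-Linear Time for Every Interval Width}\label{sec:alg}

\thmAlg*

In this section and the next, $w$ may be any integer in $[m]$ such that $d_e-r_e\le w$ for all edges $e$. The width is one such integer. Set
\[
q=\lceil m/(3w)\rceil \qquad\text{and}\qquad t_j=3jw \quad\text{for } j\in\Z.
\]
The algorithm computes the following object.

\begin{definition}\label{def:dec}
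A \emph{decomposition} consists of nodes $v_0=s,v_1,\dots,v_q$ and a partition of $E$ into possibly empty sets $Z_1,\dots,Z_q$ such that, with $Q_j=Z_1\cup\dots\cup Z_j$:
\begin{enumerate}
\item\label{d:piece} $Z_j$ is a $v_{j-1}$--$v_j$ piece, for $j\in[q]$;
\item\label{d:size} $t_j-w\le|Q_j|\le t_j+w$, for $0\le j<q$;
\item\label{d:meet} $c(e)$ intersects $(t_{j-1}-w,\,t_j+w]$, for $j\in[q]$ and $e\in Z_j$;
\item\label{d:all} $W(0,t_j-w]\subseteq Q_j\subseteq W(0,t_j+w]$, for $0\le j\le q$ and every $c$-respecting Eulerian trail $W$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:dec}
In deterministic $m\cdot w^{o(1)}$ time, one can either compute a decomposition or report correctly that no $c$-respecting Eulerian trail exists.
\end{theorem}

\subparagraph{The Cuts.}
We first look for sets that have the degrees of a prefix of a solution, and we ignore connectivity. A \emph{cut at time $t$} is a pair $(P,v)$, with $P\subseteq E$ and $v\in V$, such that
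\[
\partial P=v-s \qquad\text{and}\qquad \{e\mid d_e\le t\}\subseteq P\subseteq\{e\mid r_e\le t\}.
\]
Let $W$ be a $c$-respecting Eulerian trail. Then the prefix $W(0,t]$ and its end node form a cut. Moreover, \emph{every} cut $(P,v)$ at time $t$ satisfies
\begin{equation}\label{eq:sandwich}
W(0,t-w]\subseteq P\subseteq W(0,t+w].
\end{equation}
Indeed, $\pos_W(e)\le t-w$ implies $d_e\le t$, and $r_e\le t$ implies $\pos_W(e)\le t+w$.

\begin{lemma}\label{lem:cuts}
In deterministic $m\cdot w^{o(1)}$ time, one can either find a cut at each of the times $t_0,\dots,t_q$ or report correctly that no $c$-respecting Eulerian trail exists.
\end{lemma}
\begin{proof}
Fix $t=t_j$, and let
\[
U=\{e\mid r_e\le t<d_e\},\qquad \delta=s+\partial\{e\mid d_e\le t\}.
\]
Finding a cut means finding $J\subseteq U$ and $v\in V$ with $\partial J=v-\delta$. The edges of $U$ have their intervals inside $(t-w,t+w]$. So a feasible instance has $|U|\le2w$, and therefore $\|\delta\|_1\le4w+1$. We reject if either bound fails.

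Build a unit-capacity network on the edges of $U$. Add $\delta(x)$ arcs from a new source to each node $x$ with $\delta(x)>0$, and add $-\delta(x)$ arcs to a new sink from each node $x$ with $\delta(x)<0$. The entries of $\delta$ sum to $1$, so there is one more source arc than there are sink arcs.

We claim that a cut exists if and only if some flow saturates all sink arcs. An integral flow of this kind leaves exactly one source arc unused. Let $v$ be the head of that arc, and let $J$ consist of the edges of $U$ that carry flow. Flow conservation then reads $\partial J=v-\delta$. Conversely, suppose that $\partial J=v-\delta$. Then $J$, all source arcs, all sink arcs, and one extra arc from $v$ to the sink together form a flow. Decompose it into paths and cycles and discard the path through the extra arc. The remaining flow saturates all sink arcs. This proves the claim. If there is no such flow, we reject.

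Each network has $\BigO(w)$ arcs. An integral maximum flow in a unit-capacity network with $M$ arcs can be computed in deterministic $M^{1+o(1)}$ time~\cite{Flow}. Every edge belongs to $U$ for at most one $j$. We maintain $\delta$, its norm, and a list of its nonzero entries while scanning the edges in order of $d_e$. The total time is $\BigO(m)+(q+1)\,w^{1+o(1)}=m\cdot w^{o(1)}$.
\end{proof}

Let $(P_j,v_j)$ be the cut found at time $t_j$. By the definition of a cut, $P_0=\emptyset$, $v_0=s$, and $P_q=E$. The cuts are nested even though they were chosen independently: an edge $e\in P_{j-1}$ has $d_e\le t_{j-1}+w\le t_j$, so it lies in $P_j$.

\subparagraph{The Pieces.}
For $j\in[q]$, the set $X_j=P_j\setminus P_{j-1}$ has boundary $v_j-v_{j-1}$, but it may be disconnected. We repair this in three steps. Below, the sets $V_j$, $M_j$, $X_j$, and $F_j^\pm$ are taken to be empty for $j\in\{0,q+1\}$.
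\begin{description}
\item[Step 1.] For $j\in[q]$, let $V_j$ and $M_j$ be the node set and the edge set of the component of $X_j$ that contains $v_{j-1}$. Let $F_j=X_j\setminus M_j$. By Fact~\ref{fact:euler}, $M_j$ is a $v_{j-1}$--$v_j$ piece and $F_j$ is balanced.
\item[Step 2.] Split each $F_j$ into
\[
F_j^-=\{e\in F_j\mid r_e\le t_{j-1}+w\}\qquad\text{and}\qquad F_j^+=F_j\setminus F_j^-.
\]
For $0\le j\le q$, let $R_j=F_j^+\cup F_{j+1}^-$.
\item[Step 3.] Start with $Z_j=M_j$ for $j\in[q]$. For $0\le j\le q$, consider each component of $R_j$ that has an edge. If it has a node in $V_j$, add its edges to $Z_j$. Otherwise, if it has a node in $V_{j+1}$, add its edges to $Z_{j+1}$. If neither holds, reject.
\end{description}

The next lemma is the main step of the analysis. It shows that Step~2 divides $F_j$ exactly as every solution does, although we do not know any solution.

\begin{lemma}\label{lem:core}
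Let $W$ be a $c$-respecting Eulerian trail and let $j\in[q]$. Put $a=t_{j-1}+w$ and $b=t_j-w=a+w$. Then:
\begin{enumerate}
\item $W(a,b]\subseteq M_j$, and the prefix $W(0,b]$ ends in a node of $V_j$;
\item $F_j^-\subseteq W(0,a]$, and $F_j^+$ is disjoint from $W(0,b]$;
\item $F_j^-$ and $F_j^+$ are both balanced.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:sandwich}, we have $P_{j-1}\subseteq W(0,a]\subseteq W(0,b]\subseteq P_j$. So both $Y=W(0,a]\setminus P_{j-1}$ and $W(a,b]$ are subsets of $X_j$. Let $x$ be the end node of $W(0,a]$. Then
\[
\partial Y=(x-s)-(v_{j-1}-s)=x-v_{j-1}.
\]
By Fact~\ref{fact:euler}, the nodes $x$ and $v_{j-1}$ lie in the same component of $Y$, so $x\in V_j$. Since $W(a,b]$ is a trail in $X_j$ that starts at $x$, claim~(1) follows.

By~(1), every $e\in F_j$ has $\pos_W(e)\le a$ or $\pos_W(e)>a+w$. In the first case $r_e\le a$. In the second case $r_e\ge\pos_W(e)-w>a$. This proves~(2), and it shows that $F_j^-=Y\setminus M_j$.

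Each component of $Y$ lies inside a component of $X_j$. Hence $Y\setminus M_j$ is a union of components of $Y$, none of which contains $v_{j-1}$. These components are balanced by Fact~\ref{fact:euler}. So $F_j^-$ is balanced, and so is $F_j^+=F_j\setminus F_j^-$.
\end{proof}

\begin{lemma}\label{lem:seam}
Let $W$ be a $c$-respecting Eulerian trail and let $0\le j\le q$. Then $R_j$ is balanced and $R_j\subseteq W(t_j-w,t_j+w]$. Every component of $R_j$ that has an edge has a node in $V_j\cup V_{j+1}$.
\end{lemma}
\begin{proof}
Write $T_j=W(t_j-w,t_j+w]$. The set $R_j$ is balanced by Lemma~\ref{lem:core}(3). The edges of $F_j^+$ have positions greater than $t_j-w$ by Lemma~\ref{lem:core}(2), and at most $t_j+w$ by~\eqref{eq:sandwich}, as they lie in $P_j$. The edges of $F_{j+1}^-$ have positions at most $t_j+w$ by Lemma~\ref{lem:core}(2), and greater than $t_j-w$ by~\eqref{eq:sandwich}, as they lie outside $P_j$. So $R_j\subseteq T_j$, and this holds for every $j$.

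The sets $T_0,\dots,T_q$ are pairwise disjoint, so $T_j$ contains no edge of any $R_i$ with $i\ne j$. Applying~\eqref{eq:sandwich} to the cuts before and after time $t_j$, where they exist, gives $T_j\subseteq X_j\cup X_{j+1}$. Therefore
\[
T_j\subseteq M_j\cup R_j\cup M_{j+1}.
\]
Let $C$ be a component of $R_j$ that has an edge. Let $e$ be its first edge along $W$, and let $x$ be the tail of $e$. Suppose that $e$ is the first edge of $T_j$. If $j=0$, then $x=s\in V_1$. If $j\ge1$, then $x\in V_j$ by Lemma~\ref{lem:core}(1).

Otherwise, the edge $e'$ that precedes $e$ on $W$ lies in $T_j$ and is incident to $x$. If $e'$ were in $R_j$, it would be in $C$, contrary to the choice of $e$. So $e'\in M_j\cup M_{j+1}$, and $x\in V_j\cup V_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
Compute the cuts by Lemma~\ref{lem:cuts} and perform Steps~1--3. Then test conditions \ref{d:piece}--\ref{d:meet} of Definition~\ref{def:dec}, and reject if one of them fails. Everything after the computation of the cuts takes $\BigO(m)$ time.

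If there is no $c$-respecting Eulerian trail, then a rejection is correct and condition~\ref{d:all} is vacuous, so either outcome is correct. Now let $W$ be any $c$-respecting Eulerian trail. The cuts are found, and Step~3 does not reject by Lemma~\ref{lem:seam}. The set $Z_j$ arises from the piece $M_j$ by adding connected balanced sets, each with a node in $V_j$. So $\partial Z_j=v_j-v_{j-1}$, and all edges of $Z_j$ lie in the component of $v_{j-1}$. Fact~\ref{fact:euler} gives condition~\ref{d:piece}.

Both $P_j$ and $Q_j$ consist of $M_1,\dots,M_j$, of $R_0,\dots,R_{j-1}$, and of a subset of $R_j$. They therefore differ only in edges of $W(t_j-w,t_j+w]$, and condition~\ref{d:all} follows from~\eqref{eq:sandwich}. Since $t_j<m$ for $j<q$, condition~\ref{d:all} implies condition~\ref{d:size}. It also implies
\begin{equation}\label{eq:true}
Z_j\subseteq W(t_{j-1}-w,\,t_j+w],
\end{equation}
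which gives condition~\ref{d:meet}. So the algorithm returns a decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Given a decomposition, order each $Z_j$ into an arbitrary trail from $v_{j-1}$ to $v_j$ and concatenate these trails. An edge $e\in Z_j$ receives a position in $(|Q_{j-1}|,|Q_j|]$. By condition~\ref{d:size} and $|Q_q|=m\le t_q$, this position lies in $(t_{j-1}-w,t_j+w]$, a range of $5w$ integers. The same range contains a point of $c(e)$ by condition~\ref{d:meet}. By~\eqref{eq:true}, it also contains the position of $e$ in every $c$-respecting Eulerian trail.
\end{proof}

\begin{remark}
The flow computation is the only step that is not linear. With the classical $\BigO(M^{3/2})$-time algorithm for unit-capacity networks~\cite{ET}, the whole algorithm is combinatorial and takes $\BigO(m\sqrt w)$ time.
\end{remark}

\subparagraph{Consequences.}
The precision of the estimates need not be known in advance.

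\begin{proof}[Proof of the upper bound in Corollary~\ref{cor:approx}]
Error $0$ prescribes every position and is easy to test, so assume that the optimal error is positive. For an integer $\Delta\ge1$, set $c(e)=[p(e)-\Delta,p(e)+\Delta]\cap[m]$. If none of these intervals is empty, run the algorithm from every start node with $w=\min(2\Delta,m)$. Either we learn that the optimal error exceeds $\Delta$, or we obtain a trail with error less than $\Delta+5w\le11\Delta$.

The second outcome occurs for $\Delta=m+\max_e|p(e)|$. Binary search thus finds a value $\Delta$ for which we obtain a trail while the optimal error is known to exceed $\Delta-1$. This trail is an $11$-approximation.
\end{proof}

\section{Counting Reconstructions with Applications in Data Privacy}\label{sec:count}

Bals et al.~\cite{BKPSV} view the hardness of $\diET$ as support for the privacy framework of~\cite{BCFLP}. Theorem~\ref{thm:alg} limits this support: for every $w$, an adversary can quickly find a string that fits the known positions up to $\BigO(w)$. What protects the private string is then the number of such strings, which we now estimate.

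\thmCount*

Fix a decomposition. Extend it to all integer indices by setting $(Q_j,v_j)=(\emptyset,s)$ for $j<0$, setting $(Q_j,v_j)=(E,v_q)$ for $j>q$, and setting $Z_j=\emptyset$ for $j\notin[q]$. Conditions~\ref{d:piece} and~\ref{d:all} then hold for all $j\in\Z$.

Let $h=\lceil3/\eps\rceil\ge4$. For $i\in\Z$, define the \emph{block} $D_i$ and its \emph{window} $I_i$ by
\[
D_i=Z_{i+1}\cup\dots\cup Z_{i+h},\qquad I_i=(t_i+4w,\ t_{i+h}-4w]\cap[m].
\]
The block $D_i$ is a $v_i$--$v_{i+h}$ piece. A \emph{traversal} of $D_i$ is an ordering of its edges into a trail from $v_i$ to $v_{i+h}$, placed at the positions $|Q_i|+1,\dots,|Q_{i+h}|$. Traversals need not respect $c$. Although the blocks came from arbitrary choices of cuts, their traversals reproduce every solution on the windows.

\begin{lemma}\label{lem:glue}
For every $c$-respecting Eulerian trail $W$ and every $i\in\Z$, some traversal of $D_i$ has the same edge as $W$ at each position in $I_i$.
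\end{lemma}
\begin{proof}
Put $j=i+h$, $a=t_i+4w=t_{i+1}+w$, and $b=t_j-4w=t_{j-1}-w$. We may assume that $I_i\ne\emptyset$, so $a<b$, $a<m$, and $b>0$. By condition~\ref{d:all},
\[
Q_i\subseteq Q_{i+1}\subseteq W(0,a]\subseteq W(0,b]\subseteq Q_{j-1}\subseteq Q_j.
\]
Hence $D_i$ is the disjoint union of $Y=W(0,a]\setminus Q_i$, of $W(a,b]$, and of $Y'=Q_j\setminus W(0,b]$. Let $x$ and $y$ be the end nodes of $W(0,a]$ and $W(0,b]$, where an empty prefix ends in $s$. Then $\partial Y=x-v_i$ and $\partial Y'=v_j-y$.

We show that $Y$ is a $v_i$--$x$ piece. If $i\le0$, then $Y$ is a prefix of $W$ and we are done. Let $i\ge1$. An edge of $Y$ with position at most $t_i+w$ lies in $Q_{i+1}$ by condition~\ref{d:all}, and so it lies in $Z_{i+1}$. An edge with a larger position does not lie in $Q_i$. Therefore
\[
Y=Z_{i+1}\cup W(t_i+w,a].
\]
Both sets on the right are edge sets of trails. Both contain the edge at position $t_i+w+1$ of $W$, again by condition~\ref{d:all}. So all edges of $Y$ lie in the component of $v_i$, and Fact~\ref{fact:euler} applies.

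Similarly, $Y'$ is a $y$--$v_j$ piece. If $j\ge q$, then $Y'$ is a suffix of $W$. If $j<q$, then condition~\ref{d:all} gives
\[
Y'=W(b,t_j-w]\cup Z_j.
\]
These are again edge sets of trails, and both contain the edge at position $t_j-w$ of $W$. So all edges of $Y'$ lie in the component of $v_j$, and Fact~\ref{fact:euler} applies.

Traverse $Y$, then $W(a,b]$ in the order of $W$, and then $Y'$. This is a traversal of $D_i$. Since $|Q_i|+|Y|=|W(0,a]|$, every edge of $W(a,b]$ keeps its position.
\end{proof}

Let $N_i\ge1$ be the number of node sequences of traversals of $D_i$. If $D_i$ is empty, then $N_i=1$. Otherwise, the BEST theorem~\cite{BEST} gives
\begin{equation}\label{eq:best}
N_i=\tau\cdot\frac{\deg^+(v)!\ \prod_{x\ne v}(\deg^+(x)-1)!}{\prod_{x,y}m_{xy}!}.
\end{equation}
Here $v=v_{i+h}$, and all quantities refer to the graph formed by $D_i$ and its incident nodes: $\deg^+$ is the out-degree, $m_{xy}$ is the number of edges from $x$ to $y$, and $\tau$ is the number of spanning arborescences directed towards $v$. By the matrix-tree theorem, $\tau$ is a minor of the Laplacian matrix.

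\begin{proof}[Proof of Theorem~\ref{thm:count}]
Apply Theorem~\ref{thm:dec}. If it rejects, return $\widehat N=0$. Otherwise, return
\[
\widehat N=\max_{0\le\rho<h}\ \prod_{i\equiv\rho\ (\mathrm{mod}\ h)}N_i.
\]
Fewer than $q+h$ blocks are nonempty, and each has at most $(3h+2)w$ edges. So~\eqref{eq:best} can be evaluated exactly for all of them in $m\cdot(w/\eps)^{\BigO(1)}$ time. Forming the products with fast integer multiplication gives the stated running time.

For the upper bound, fix $\rho$. The blocks with $i\equiv\rho\pmod h$ partition $E$, and any choice of one traversal per block concatenates to an Eulerian trail. Different choices of node sequences in the blocks give different node sequences overall. By condition~\ref{d:size}, an edge $e\in D_i$ receives a position in $(t_i-w,t_{i+h}+w]$. By condition~\ref{d:meet}, this range intersects $c(e)$. So the violation is less than
\[
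(3h+2)w\le(9/\eps+5)w\le14w/\eps,
\]
and thus $\widehat N\le N(14w/\eps)$.

For the lower bound, consider the node sequences $s,x_1,\dots,x_m$ of the $c$-respecting Eulerian trails. By Lemma~\ref{lem:glue}, their restrictions $(x_t)_{t\in I_i}$ take at most $N_i$ different values. Before being intersected with $[m]$, each window has length $(3h-8)w\ge3(h-3)w$. So the windows whose indices lie in one residue class modulo $h-3$ cover $[m]$. For every residue $\sigma$, it follows that
\[
N(0)\le\prod_{i\equiv\sigma\ (\mathrm{mod}\ h-3)}N_i.
\]
Multiplying these $h-3$ inequalities and regrouping the factors modulo $h$ gives
\[
N(0)^{h-3}\le\prod_{i\in\Z}N_i\le\widehat N^{\,h}.
\]
Since $(h-3)/h\ge1-\eps$ and $N(0)$ is a nonnegative integer, we conclude that $N(0)^{1-\eps}\le\widehat N$.
\end{proof}

To apply the theorem, let $c$ allow each $k$-mer occurrence of a private string $S$ to move by at most $\Delta\ge1$ positions. If $\widehat N\ge z$, then at least $z$ strings fit the positions in $S$ up to $\BigO(\Delta/\eps)$. If $\widehat N<z$, then an adversary who knows $c$ is left with fewer than $z^{1/(1-\eps)}$ candidates.

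\begin{remark}
When $\widehat N>0$, the proof describes an explicit family of $\widehat N$ reconstructions. A uniformly random member can be generated in expected polynomial time by sampling a uniformly random traversal of each block~\cite{KMUW}.
\end{remark}

\appendix
\section{Extension to Undirected Graphs}\label{app:undir}

\begin{theorem}
Theorems~\ref{thm:alg} and~\ref{thm:dec} hold for undirected multigraphs, with running time $\BigO(m)$.
\end{theorem}
\begin{proof}
Let $\partial X$ be the degree vector of $X$ modulo $2$. Fact~\ref{fact:euler} remains true. The proofs in Section~\ref{sec:alg} then apply unchanged, except for that of Lemma~\ref{lem:cuts}. In Lemma~\ref{lem:seam}, the tail of $e$ now means the node from which $W$ traverses $e$.

To compute a cut, define $U$ and $\delta$ as before. We reject if $|U|>2w$ or if $\delta$ has more than $4w+1$ nonzero entries. We need $J\subseteq U$ and $v\in V$ with $\partial J=v+\delta$ modulo $2$. A vector is the boundary of a subset of $U$ if and only if it has an even number of ones in every component of $U$. Such a subset is found by processing a spanning forest from the leaves to the roots. So a cut exists if and only if exactly one component of $U$ contains an odd number of ones of $\delta$, and any node of that component can serve as $v$. Only the $\BigO(w)$ nodes that are incident to $U$ or have a nonzero entry in $\delta$ need to be examined. Each cut thus takes $\BigO(w)$ time, for a total of $\BigO(m)$.
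\end{proof}

\end{document}
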